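\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\End}{End}
\newcommand{\re}{\mathrm e}
\newcommand{\rr}{\mathsf r}
\newcommand{\tb}{\mathbf t}
\newcommand{\eb}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\La}{\Lambda}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Factorized matrix elements of the XXZ chain for arbitrary spin\\
and the exponential form of the density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matrix elements of local operators of the XXZ chain between two Bethe vectors whose twists differ by a disorder parameter $\alpha$. For every length $m$ and every spin we construct an explicit basis of operators and show that the matrix element of each basis operator is a single bordered Slavnov determinant. The factorization theorem of Jimbo, Miwa and Smirnov and the function $\omega$ of Boos and G\"ohmann appear at spin zero. We compute the determinant of the basis. At spin zero, and for every $q^2\ne1$, the basis degenerates as a function of $\alpha$ precisely when $q^{2\alpha}=q^{2n}$ with $|n|<m$. Finally we construct, for all $m$, the operator $\tb$ conjectured by Boos and G\"ohmann and prove the exponential form of the density matrix in a magnetic field, including the homogeneous limit.
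\end{abstract}

\section{Introduction}

The static correlation functions of the XXZ chain are encoded in the density matrix of a finite segment. Its elements were first obtained as multiple integrals, for the ground state \cite{JMMN,KMT00} and later for finite temperature \cite{GKS}. Boos and Korepin noticed that such integrals split into sums of products of single integrals \cite{BK}. The explanation came with the fermionic basis \cite{BJMST,BJMS}, which is built for a chain deformed by a disorder parameter $\alpha$. Jimbo, Miwa and Smirnov \cite{JMS} proved that the expectation values of its elements are determinants made of a function $\omega$, multiplied by values of a function $\rho$.

Boos and G\"ohmann \cite{BG} reached $\omega$ from the algebraic Bethe ansatz. They derived a multiple integral for finite $\alpha$, factorized it for two sites, expressed $\omega$ through solutions of integral equations and identified it with the function of \cite{JMS}. They also conjectured an exponential form of the density matrix for any length $m$. It involves an operator $\tb$, whose expected properties they listed and which they found for $m=1,2$.

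G\"ohmann, Kozlowski and Minin \cite{GKM} have since carried the factorization over to thermal form factors of operators of spin zero. For non-zero spin there are determinant formulae for operators of length one \cite{KMT99,DGK}, but we know of no factorization theorem. The exponential form was deduced from \cite{JMS} in \cite{GKW}, see also \cite{Kl}, in situations where $\tb$ is not needed: for $\rho=1$, and for spin-reversal invariant operators as $\alpha\to0$. A recent elementary approach \cite{Fu} gives determinants for diagonal matrix elements of certain products of charge and current densities.

Here we perform the factorization for all lengths, all spins and pairs of Bethe vectors in arbitrary sectors (Theorem~\ref{th:main}). We determine where the underlying basis degenerates, without excluding roots of unity (Theorem~\ref{th:basis}). We then construct $\tb$ and prove the exponential form (Theorem~\ref{th:exp}). At spin zero Theorem~\ref{th:main} recovers the factorization of \cite{JMS,GKM}, but our proofs do not use that result.

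Our basis consists of residues of the weight function of the level-zero quantum Knizhnik--Zamolodchikov equation. The relation of this equation to exterior powers is due to Smirnov \cite{Sm} and was developed in \cite{NPT}. Fixing a matrix element by its poles and a difference relation is the strategy of \cite{JMS}, see also \cite{AK}. Determinants of solutions were computed from difference equations and asymptotics e.g.\ in \cite{MT}, and the freedom in the choice of the monodromy matrix was exploited in \cite{DFS}.

Section~\ref{sec:def} fixes the notation. The basis is introduced in section~\ref{sec:basis} and the determinant formula is stated in section~\ref{sec:fac}. Sections~\ref{sec:om} and~\ref{sec:exp} treat the function $\omega$ and the exponential form. The longer proofs are given in three appendices.

\section{Monodromy matrix and matrix elements}\label{sec:def}

We write $[u]=\sh u$, $\re(u)=\cth u-\cth(u+\eta)$, $q=e^\eta$ and $y=q^\alpha$, and assume $q^2\ne1$. Spectral parameters are compared modulo $i\pi$. Let $V=\mathbb C^2$ with basis $e_\pm$. The matrix $\check R(u)$ fixes $e_\pm\otimes e_\pm$, and
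\[
 \check R(u)\,e_\pm\otimes e_\mp=\frac{[\eta]\,e_\pm\otimes e_\mp+[u]\,e_\mp\otimes e_\pm}{[u+\eta]} .
\]
Let $T(u)=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$ be a monodromy matrix with entire entries,
\[
 \check R(u-u')T_1(u)T_2(u')=T_1(u')T_2(u)\check R(u-u').
\]
It has pseudo vacua with $C|0\rangle=0$, $\langle0|B=0$ and $\langle0|0\rangle=1$, on which $A,D$ have eigenvalues $a(u),d(u)$. The twist $q^{\kappa\sigma^z}$, i.e.\ the magnetic field, is included in $T$. After clearing denominators this covers the finite length case and the temperature case at finite Trotter number of \cite{BG}, as well as rows of higher spin.

Let $|\mu\rangle=\prod_{b=1}^M B(\mu_b)|0\rangle$ and $\langle\lambda|=\langle0|\prod_{b=1}^{\tilde M}C(\lambda_b)$, and put $Q(u)=\prod_b[u-\mu_b]$, $\tQ(u)=\prod_b[u-\lambda_b]$. We assume that all roots are distinct, that no two roots of the same set differ by $\eta$, and that the Bethe equations hold. The latter say that
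\[
 \La(u)=\frac{a(u)Q(u-\eta)+d(u)Q(u+\eta)}{Q(u)},\qquad
 \tL(u)=\frac{y\,a(u)\tQ(u-\eta)+y^{-1}d(u)\tQ(u+\eta)}{\tQ(u)}
\]
are entire. These are the eigenvalues of $A+D$ on $|\mu\rangle$ and of $yA+y^{-1}D$ on $\langle\lambda|$. For $X\in\End V^{\otimes m}$ we consider
\begin{equation}
 Z(X)=\langle\lambda|\tr\bigl\{T_1(\nu_1)\cdots T_m(\nu_m)X\bigr\}|\mu\rangle .
\end{equation}
Only the part of $X$ of spin $s=M-\tilde M$ contributes, where spin $s$ means $[S,X]=sX$ with $S=\frac12\sum_j\sigma^z_j$. The anti-automorphism $T\mapsto T^t$, combined with $T\mapsto Ty^{\sigma^z}$ and $y\mapsto y^{-1}$, interchanges the roles of the two Bethe vectors and reverses the spin. We may therefore assume $s\ge0$. We put $\xi_j=e^{\nu_j}$, $\nu_{ij}=\nu_i-\nu_j$ and $\Delta(\nu)=\prod_{i<j}[\nu_{ij}]$.

We use four standard facts \cite{KBI}.
\begin{itemize}
\item[(Z1)] $Z(X)$ is unchanged if $X$ is conjugated by $\check R_{j,j+1}(\nu_j-\nu_{j+1})$ and the arguments $\nu_j,\nu_{j+1}$ of the monodromy matrices are interchanged.
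\item[(Z2)] $Z(X\otimes1)=\La(\nu_m)Z(X)$ and $Z(y^{\sigma^z}\otimes X)=\tL(\nu_1)Z(X)$.
\item[(Z3)] Let $P^-$ project onto $v=e_+\otimes e_--e_-\otimes e_+$. On Bethe vectors $T_1(u)T_2(u-\eta)P^-=a(u)d(u-\eta)P^-$. If $T$ contains a row of spin $\frac12$ with inhomogeneity $\beta$, then $d(\beta)=a(\beta-\eta)=0$ and $(1-P^-)T_1(\beta)T_2(\beta-\eta)=0$. (On that row the product is proportional to $P^-$ times a permutation, and all rows preserve the image of $P^-$.)
\item[(Z4)] The matrix element of a product of entries of $T$ is a universal expression. It is linear in $(a(x),d(x))$ for each of the points $x=\lambda_b,\mu_b,\nu_j$, with coefficients that are polynomials in $\cth(x-x')$ and $1/[x-x']$. The values and first derivatives of $a$ and $d$ at finitely many points can be prescribed at will, since products of evaluation Verma modules realize generic pairs of trigonometric polynomials of equal degree.
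\end{itemize}
The Bethe equations only fix $d/a$ at the roots. By (Z4) our formula for $Z$ will be an identity between rational functions, and it suffices to prove it for generic values of all parameters.

\section{A basis of local operators}\label{sec:basis}

Label the factors of $V^{\otimes2m}$ by $1<\dots<m<\bar m<\dots<\bar1$ and identify $X$ with the vector $(X\otimes1)\prod_jv_{j\bar j}$. Right multiplication by $\check R_{j,j+1}$ becomes the action of $\check R$ on the corresponding barred factors. The trace $\tr_j$ becomes the contraction of $j,\bar j$ with the covector $v^*$, where $v^*(e_\pm\otimes e_\mp)=\pm1$ and $v^*(e_\pm\otimes e_\pm)=0$. Operators of spin $s$ are spanned by the vectors $e_{k_1\dots k_\ell}$ with $e_-$ at $\ell=m-s$ positions. Put
\[
 h_j(t)=\frac{[\eta]e^{-\alpha t}}{\prod_{i\le j}[t-\nu_i]\prod_{i\ge j}[t-\nu_i-\eta]},\qquad
 h_{\bar j}(t)=\frac{[\eta]e^{-\alpha t}}{\prod_{i\le j}[t-\nu_i]\prod_{i\ge j}[t-\nu_i+\eta]},
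\]
\begin{equation}\label{f}
 f(t_1,\dots,t_\ell)=\Delta(\nu)\sum_{k_1<\dots<k_\ell}
 \Asym\Bigl\{\prod_ah_{k_a}(t_a)\prod_{a<b}[t_b-t_a+\eta]\Bigr\}\,e_{k_1\dots k_\ell}.
\end{equation}
Here $\Asym$ is the signed sum over permutations of the $t_a$. In a given term we say that $t_a$ sits at $k_a$.

The poles of $f$ are simple and lie in the sets $P_j=\{\nu_j,\nu_j\pm\eta\}$. Let $\rr_j^\epsilon=e^{\alpha\nu_j}\res_{t=\nu_j+\epsilon\eta}$ for $\epsilon=0,\pm$. For a product $\gamma$ of $\ell$ such symbols, $\langle\gamma,f\rangle$ is obtained by applying the $a$th symbol to $t_a$. The symbols anticommute. Set $\psi(u)=1+\cth u$ for even $s$ and $\psi(u)=1/[u]$ for odd $s$, and define
\begin{align}
 \theta_j&=\rr_j^0,\qquad \tilde\theta_j=-\rr_j^+-\rr_j^-,\notag\\
 \Gamma_j&=\sum_{i=1}^m\bigl(y\,\psi(\nu_{ji}-\eta)\,\rr_j^-\rr_i^+-y^{-1}\psi(\nu_{ji}+\eta)\,\rr_j^+\rr_i^-\bigr)
 -\sum_{i\ne j}\psi(\nu_{ji})\bigl(\rr_j^0\rr_i^-+\rr_j^+\rr_i^0\bigr).\label{Gamma}
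\end{align}

Choose disjoint lists of sites $J^+=(i_1,\dots,i_{k+s})$ and $J^-=(j_1,\dots,j_k)$. Split the remaining sites $l_1,\dots,l_p$ into two sets $I$ and $K$, and let $\vartheta_l=\tilde\theta_l$ for $l\in I$ and $\vartheta_l=\theta_l$ for $l\in K$. Our operators are
\begin{equation}\label{X}
 X_{I,J^+,J^-}=\varepsilon\,\langle\vartheta_{l_1}\cdots\vartheta_{l_p}\Gamma_{j_1}\cdots\Gamma_{j_k},f\rangle,
\end{equation}
where $\varepsilon=\sgn(l_1,\dots,l_p,j_1,i_1,\dots,j_k,i_k,i_{k+1},\dots,i_{k+s})$. They are antisymmetric in $J^+$ and in $J^-$. Their entries are Laurent polynomials in $y$ and rational in $q$ and the $\xi_j$. The denominators are products of $[\eta]$, $[\nu_{ij}]$ and $[\nu_{ij}\pm\eta]$, so the definition extends to all $q^2\neq1$. For $m=1$ we obtain $1$, $y^{\sigma^z}$ and $-\sigma^+$.

With increasing lists there are $n_0=\binom{2m}{\ell}$ such operators, which is the dimension of the space of spin $s$. Let $n_1=\binom{2m-2}{\ell-1}$. In appendix~\ref{app:C} we prove

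\begin{theorem}\label{th:basis}
Up to a non-zero constant and a monomial in $q,y,\xi_1,\dots,\xi_m$, the determinant of the operators \eqref{X} in the standard basis is
\begin{equation}\label{det}
 c(q,y)\prod_{i<j}\frac{[\nu_{ij}]^{n_0-2n_1}}{([\nu_{ij}-\eta][\nu_{ij}+\eta])^{n_1}},
\end{equation}
where $c$ is a product of factors $y^2-q^{2n}$ with $|n|<m$. For $s=0$ each of these factors occurs. In particular, the operators form a basis if $\nu_{ij}\ne0,\pm\eta$ for $i\neq j$ and $y^2\ne q^{2n}$ for $|n|<m$.
\end{theorem}

\section{Factorization for arbitrary length and spin}\label{sec:fac}

Define
\begin{align}
 \cS(x,\mu)&=a(x)Q(x-\eta)\,\re(\mu-x)-d(x)Q(x+\eta)\,\re(x-\mu),\\
 \cR(x,\nu)&=y^{-1}d(\nu)\frac{\tQ(\nu+\eta)}{Q(\nu)}\,\cS(x,\nu)
 +y\,a(x)\tQ(x-\eta)\La(\nu)\,\psi(\nu-x)\notag\\
 &\qquad+d(x)\tQ(x+\eta)\tL(\nu)\,\psi(\nu-x-\eta).
\end{align}
Slavnov's formula \cite{Sl} states that, for arbitrary $x_1,\dots,x_M$,
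\begin{equation}\label{slav}
 \langle0|C(x_1)\cdots C(x_M)|\mu\rangle=\mathcal N\,\frac{\det\cS(x_a,\mu_b)}{\Delta(x)},
\end{equation}
where $\mathcal N$ does not depend on the $x_a$. Our main result extends it to all local operators.

\begin{theorem}\label{th:main}
For all $m$ and $s=M-\tilde M\ge0$, as meromorphic functions of the $\nu_j$,
\begin{equation}\label{main}
 Z(X_{I,J^+,J^-})=\frac{(-1)^s\mathcal N}{\Delta(\lambda)}\,
 \frac{\prod_{l\in K}\La(\nu_l)\prod_{l\in I}\tL(\nu_l)}{\prod_{i\in J^+}\tQ(\nu_i)}\,
 \det\begin{pmatrix}\cR(\nu_{i_a},\nu_{j_b})&\cS(\nu_{i_a},\mu_b)\\
 \cR(\lambda_a,\nu_{j_b})&\cS(\lambda_a,\mu_b)\end{pmatrix}.
\end{equation}
The matrix has size $M+k$.
\end{theorem}

The proof is given in appendix~\ref{app:B}. If the lower right block has full rank, it can be eliminated. What remains is a determinant of size $k+s$, in which $k$ columns come from one function of two variables and $s$ columns from functions of one variable. These functions do not depend on $m$.

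The proof also gives the following supplement.
\begin{itemize}
\item[($*$)] For $i\ne j$ let $\mathcal E_{ji}$ be any bilinear form in $(\theta_j,\tilde\theta_j)$ and $(\theta_i,\tilde\theta_i)$. Formula \eqref{main} remains true if $\Gamma_j$ is replaced by $\Gamma_j+\sum_{i\ne j}\mathcal E_{ji}$ and $\cR(\nu_i,\nu_j)/\tQ(\nu_i)$ is increased by the value of $\mathcal E_{ji}$ at $\theta_l=\La(\nu_l)$, $\tilde\theta_l=\tL(\nu_l)$. This change of basis is unitriangular with respect to $k$.
\end{itemize}

Two properties of $F(x)=\cR(x,\nu)/\tQ(x)$ follow by substitution. Its singular parts at $x=\nu+\eta$, $\nu-\eta$ and $\nu$ are
\begin{equation}\label{poles}
 -\frac{y^{-1}a(\nu+\eta)d(\nu)}{\nu-x+\eta},\qquad
 \frac{y\,a(\nu)d(\nu-\eta)}{\nu-x-\eta},\qquad
 \frac{\La(\nu)\tL(\nu)}{\nu-x}.
\end{equation}
At a point $\beta$ as in (Z3) we have $\tL(\beta)\tL(\beta-\eta)=\La(\beta)\La(\beta-\eta)$ and
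\begin{multline}\label{inhom}
 \tL(\beta)F(\beta-\eta)+y\La(\beta-\eta)F(\beta)\\
 =y\,\psi(\nu-\beta)\La(\beta-\eta)\bigl(\La(\nu)\tL(\beta)+\tL(\nu)\La(\beta)\bigr).
\end{multline}
For $F(x)=\cS(x,\mu)/\tQ(x)$ the left hand side of \eqref{inhom} vanishes.

\section{The function $\omega$}\label{sec:om}

Let $s=0$, $\langle\lambda|\mu\rangle\ne0$ and $y^2\ne1$. The density matrix of \cite{BG} is the functional
\[
 \mathcal D(X)=\frac{Z(X)}{\langle\lambda|\mu\rangle\prod_j\La(\nu_j)},
\]
and $\rho=\tL/\La$. Write $\rho_j=\rho(\nu_j)$, and let $\cS^{-1}$ be the inverse of the matrix $\cS(\lambda_a,\mu_b)$. Theorem~\ref{th:main} becomes
\[
 \mathcal D(X_{I,J^+,J^-})=\prod_{l\in I}\rho_l\,\det W(\nu_{i_a},\nu_{j_b}),\qquad
 W(x,\nu)=\frac{\cR(x,\nu)-\sum_{a,b}\cS(x,\mu_a)\,\cS^{-1}_{ab}\,\cR(\lambda_b,\nu)}{\tQ(x)\La(x)\La(\nu)}.
\]
With $u=\nu_{12}$ and $K_\alpha(u)=y^{-1}\cth(u-\eta)-y\cth(u+\eta)$ we set
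\begin{align}
 \Psi(\nu_1,\nu_2)&=-W(\nu_1,\nu_2)-\rho_1\cth u+\frac{y(\rho_1+\rho_2)-1-\rho_1\rho_2}{y-y^{-1}},\label{Psi}\\
 \omega(\nu_1,\nu_2)&=e^{\alpha u}\bigl\{2\Psi(\nu_1,\nu_2)+\tfrac12K_\alpha(u)+(\rho_1-\rho_2)\cth u\bigr\}.\label{om}
\end{align}
By \eqref{poles} both functions are regular at $u=0$.

For the states considered in \cite{BG} these are the functions $\Psi$ and $\omega$ of that paper. Indeed, \eqref{om} is the relation between them given there, and section~6 of \cite{BG} characterizes $\Psi$ by the following properties. First, $\La(\nu_1)\Psi$ is a trigonometric polynomial in $\nu_1$ of the degree of $\La$, apart from simple poles with
\[
 \res_{\nu_1=\nu+\eta}\Psi(\nu_1,\nu)=-\frac{y^{-1}a(\nu+\eta)d(\nu)}{\La(\nu+\eta)\La(\nu)},\qquad
 \res_{\nu_1=\nu-\eta}\Psi(\nu_1,\nu)=\frac{y\,a(\nu)d(\nu-\eta)}{\La(\nu)\La(\nu-\eta)}.
\]
For our function this follows from \eqref{poles}. Second, at each inhomogeneity $\beta$,
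\[
 \Psi(\beta,\nu)+y^{-1}\rho(\beta)\Psi(\beta-\eta,\nu)=\rho(\nu)\cth(\beta-\nu)-y^{-1}\cth(\beta-\nu-\eta).
\]
This follows from \eqref{inhom} and $\rho(\beta)\rho(\beta-\eta)=1$. Third, as $\nu_1\to-\infty$ the function $\Psi$ has the same limit as $(y-\rho_1)(y^{-1}-\rho_2)/(y-y^{-1})$. This holds because only the last two terms of $\cR$ survive, so that $W$ approaches twice the last term of \eqref{Psi}.

If there are no Bethe roots and $a+d=1$, then \eqref{Psi} reduces to
\begin{equation}\label{Psi0}
 \Psi^0=y\,d_1a_2\cth(u+\eta)-y^{-1}a_1d_2\cth(u-\eta)+y^{-1}(d_2-d_1)\cth u,
\end{equation}
where $a_j=a(\nu_j)$, $d_j=d(\nu_j)$. For $T=\mathrm{diag}(1,y)/(1+y)$ the functional $\mathcal D$ is the $\alpha$-trace $\mathbf{tr}^\alpha X=\tr(y^{-S}X)/\tr y^{-S}$. In this case $\rho=1$, and $\omega$ is the function
\[
 \omega_0=\tfrac12\Bigl(\frac{1-y}{1+y}\Bigr)^2e^{\alpha u}K_\alpha(u)
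\]
of \cite{BJMST,BG}.

\section{The exponential form}\label{sec:exp}

We stay at spin zero. The combination $e^{-\alpha u}\omega+2W$ is bilinear in $(1,\rho_1)$ and $(1,\rho_2)$. By ($*$) we may replace $\Gamma_j$ in \eqref{X} by $-2\Gamma_j$ plus the corresponding bilinear forms. After multiplication by $\prod_{i\in J^+}\xi_i^\alpha\prod_{j\in J^-}\xi_j^{-\alpha}$ we obtain a basis $Y_{I,J^+,J^-}$ with
\begin{equation}\label{DY}
 \mathcal D(Y_{I,J^+,J^-})=\prod_{l\in I}\rho_l\,\det\omega(\nu_{i_a},\nu_{j_b}).
\end{equation}
Define linear operators on the space of spin zero by
\[
 \tb_jY_{I,J^+,J^-}=\delta_{j\in I}\,Y_{I,J^+,J^-},\qquad
 \eb_{i_aj_b}Y_{I,J^+,J^-}=(-1)^{a+b}\,Y_{I,J^+\setminus i_a,J^-\setminus j_b},
\]
with $\eb_{ij}Y_{I,J^+,J^-}=0$ unless $i\in J^+$ and $j\in J^-$. Put $\tb(\zeta)=\sum_j\xi_j^2\,\tb_j/(\zeta^2-\xi_j^2)$.

Let $\mathbf s_j$ denote conjugation by $\check R_{j,j+1}(\nu_j-\nu_{j+1})$ followed by the interchange of $\nu_j$ and $\nu_{j+1}$. For $X$ on the first $m-1$ sites, the creation operator $\tb^*_m$ of \cite{BJMST} acts as follows: form $2y^{\sigma^z}\otimes X$, with $\nu_m$ on the first site, and move that site to position $m$ by such conjugations.

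\begin{theorem}\label{th:exp}
Let $y^2\ne q^{2n}$ for $|n|<m$, and $\nu_{ij}\neq0,\pm\eta$ for $i\ne j$.

(i) The $\tb_j$ are commuting projectors. They commute with all $\eb_{il}$, and $\mathbf s_j\tb(\zeta)=\tb(\zeta)\mathbf s_j$. For $X$ on $m-1$ sites,
\begin{align*}
 \tb_1(y^{\sigma^z}\otimes X)&=y^{\sigma^z}\otimes X,&\tb_j(y^{\sigma^z}\otimes X)&=y^{\sigma^z}\otimes\tb_jX&&(j>1),\\
 \tb_m(X\otimes1)&=0,&\tb_j(X\otimes1)&=\tb_jX\otimes1&&(j<m),\\
 \tb_m\tb_m^*X&=\tb_m^*X,&\tb_j\tb_m^*X&=\tb_m^*\tb_jX&&(j<m).
\end{align*}

(ii) If $\langle\lambda|\mu\rangle\ne0$ and $\La,\tL$ do not vanish at the $\nu_j$, then
\begin{equation}\label{exp}
 \mathcal D=\mathbf{tr}^\alpha\circ\exp(\Omega_1+\Omega_2),\quad
 \Omega_1=\sum_{i\ne j}(\omega-\omega_0)(\nu_i,\nu_j)\,\eb_{ij},\quad
 \Omega_2=\sum_j\log\rho(\nu_j)\,\tb_j .
\end{equation}

(iii) Let $U$ be a disc so small that no two of its points differ by $\pm\eta$. For holomorphic functions $g$ on $U$ and $G$ on $U^2$, the sums $\sum_jg(\nu_j)\tb_j$ and $\sum_{i\ne j}G(\nu_i,\nu_j)\eb_{ij}$ extend holomorphically to $U^m$. Hence \eqref{exp} holds also for the homogeneous chain.
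\end{theorem}

\begin{proof}
The projector and commutation properties are clear from the definitions. By \eqref{exch} and Lemma~\ref{lem:red}(a) below, $\mathbf s_j$ interchanges the labels $j,j+1$ of a basis operator. Moreover, $Y\otimes1$ is the basis operator with $m$ added to $K$, and $y^{\sigma^z}\otimes Y$ is the one with $1$ added to $I$. Thus $\frac12\tb_m^*$ adds $m$ to $I$. This proves (i).

For arbitrary numbers $\rho_j,\omega_{ij}$ define a functional $\mathcal D_{\rho,\omega}$ by \eqref{DY}. Then $\mathcal D_{\rho,\omega}\circ\eb_{ij}=\partial\mathcal D_{\rho,\omega}/\partial\omega_{ij}$ and $\mathcal D_{\rho,\omega}\circ\tb_j=\rho_j\,\partial\mathcal D_{\rho,\omega}/\partial\rho_j$. So $e^{\Omega_1}$ shifts $\omega$ and $e^{\Omega_2}$ rescales $\rho$. Since $\mathbf{tr}^\alpha=\mathcal D_{1,\omega_0}$, we obtain (ii). Part (iii) is proved in appendix~\ref{app:C}.
\end{proof}

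Parts (i) and (ii) are the properties proposed in section~7 of \cite{BG}, where we read the relation between $\tb_j$ and $\tb_k^*$ for $j\ne k$ as commutativity. For $m=1$ we get $\tb_1X=y^{\sigma^z}\tr(\sigma^zX)/(y-y^{-1})$, as found there. In \cite{BG} it is inferred from \cite{BJMST,JMS} that the operator multiplying $\omega-\omega_0$, our $\eb_{ij}$, is the double residue of $-\mathbf b(\zeta_1)\mathbf c(\zeta_2)$. We quote this identification, but use it in no proof.

The operator $\tb$ can also be absorbed into the trace. Let $\mathcal D^0(X)$ be the pseudo vacuum expectation value of $\tr\{T_1\cdots T_mX\}$ for $a=(\rho-y^{-1})/(y-y^{-1})$ and $d=1-a$. It is computed from the commutation relations alone, and it has the same function $\rho$ as $\mathcal D$. The argument for (ii) gives, with $\Psi^0$ from \eqref{Psi0},
\begin{equation}\label{vac}
 \mathcal D=\mathcal D^0\circ\exp\Bigl\{2\sum_{i\ne j}(\xi_i/\xi_j)^\alpha\,(\Psi-\Psi^0)(\nu_i,\nu_j)\,\eb_{ij}\Bigr\}.
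\end{equation}

\section{Conclusions}

Factorization is not restricted to spin zero or to generic $q$. In the basis \eqref{X} every matrix element of a local operator between Bethe vectors is a single determinant. At spin zero the same basis yields the operator $\tb$ and the exponential form for every length, in a magnetic field and for the homogeneous chain.

Some questions remain open. We know the determinant of the basis, but have no closed formula for the dual basis other than what \eqref{vac} gives in terms of the operators $\mathbf b,\mathbf c$. The exceptional values of $\alpha$, among them $\alpha=0$, are reached only as limits, and we have not compared this limit with the formula conjectured in \cite{BGKS}. Our statements concern finite Trotter number.

\appendix

\section{Properties of the weight function}\label{app:A}

In the appendices all parameters are generic unless stated otherwise. For $z=(z_1,\dots,z_n)$ let
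\[
 w(t|z)=\sum_{k_1<\dots<k_\ell}\Asym\Bigl\{\prod_a\Bigl(\prod_{j<k_a}[t_a-z_j-\eta]\prod_{j>k_a}[t_a-z_j]\Bigr)\prod_{a<b}[t_b-t_a+\eta]\Bigr\}\,e_{k_1\dots k_\ell}.
\]
Put $[u]_3=[u-\eta][u][u+\eta]$ and $\varphi(t)=[\eta]e^{-\alpha t}/\prod_j[t-\nu_j]_3$. Then
\[
 f=\Delta(\nu)\prod_a\varphi(t_a)\,w(t|z),\qquad z=(\nu_1,\dots,\nu_m,\nu_m-\eta,\dots,\nu_1-\eta).
\]

\begin{lemma}\label{lem:w}
(a) $\check R_{k,k+1}(z_k-z_{k+1})\,w(t|z)=w(t|\dots,z_{k+1},z_k,\dots)$.

(b) If $(z_k,z_{k+1})=(x,x-\eta)$ and $z'$ is $z$ without these entries, then
\[
 w(x,t_2,\dots|z)=-[\eta]\prod_{j<k}[x-z_j-\eta]\prod_{j>k+1}[x-z_j]\prod_{b\ge2}[t_b-x]_3\;v_{k,k+1}\,w(t_2,\dots|z').
\]
\end{lemma}

\begin{proof}
(a) Only the factors at the two positions matter; call these $1,2$, and let $u=z_1-z_2$. If one variable sits there, use
\begin{align*}
 [\eta][t-z_2]+[u][t-z_1-\eta]&=[u+\eta][t-z_1],\\
 [u][t-z_2]+[\eta][t-z_1-\eta]&=[u+\eta][t-z_2-\eta].
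\end{align*}
If two variables sit there, the exchange of $z_1,z_2$ changes $[t_1-z_2][t_2-z_1-\eta][t_2-t_1+\eta]$ by $[u][t_1-t_2+\eta][t_2-t_1+\eta]$, which is annihilated by $\Asym$.

(b) The variable $t_1=x$ can only sit at $k$ or $k+1$, with relative weights $[\eta]$ and $-[\eta]$. The two terms in which both positions are occupied cancel. Any other variable acquires the factor $[t_b-x]_3$, on either side of the pair.
\end{proof}

Part (a) gives
\begin{equation}\label{exch}
 f|_{\nu_j\leftrightarrow\nu_{j+1}}=-\check R_{j,j+1}(\nu_j-\nu_{j+1})\,f\,\check R_{j,j+1}(\nu_j-\nu_{j+1})^{-1}.
\end{equation}
By (Z1), $\cZ=Z(f)$ is antisymmetric in the $\nu_j$. From (a) and (b) with $n=3$ we obtain, for $e\in V$,
\begin{equation}\label{pass}
 \check R_{12}(u)\check R_{23}(u-\eta)\,v\otimes e=\frac{[u-\eta]}{[u]}\,e\otimes v .
\end{equation}
By (b) and \eqref{exch}, the residue of $f$ at $t_1=\nu_j$ has no poles in $P_j$.

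In each variable $e^{\alpha t}f$ is $O(e^{-(s+2)|\mathrm{Re}\,t|})$ and is multiplied by $(-1)^s$ under $t\to t+i\pi$. Any function $g$ with these two properties and simple poles has the expansion
\begin{equation}\label{pf}
 g(t)=\sum_p\phi(t-p)\res_pg,\qquad\phi(u)=e^{-\alpha u}\psi(u).
\end{equation}

Let $\chi$ be any solution of $\chi(u)-\chi(u+2\eta)=\phi(u)$ on the lattices $\nu_{ji}+\eta\mathbb Z$, $i\ne j$, and on the odd multiples of $\eta$. Put
\[
 \Gamma_j[\chi]=e^{2\alpha\nu_j}\sum_{p\in\nu_j+\eta\mathbb Z}\ \sum_{p'}\chi(p-p'+\eta)\res_p\res_{p'} .
\]
Here $p'$ runs over all lattices $\nu_i+\eta\mathbb Z$, and terms in which $p-p'$ is an odd multiple of $\eta$ are omitted. Let $\chi_n=e^{\alpha\nu_{ji}}\chi(\nu_{ji}+n\eta)$, so that $\chi_n-\chi_{n+2}=y^{-n}\psi(\nu_{ji}+n\eta)$. The coefficient of $\rr_j^\epsilon\rr_i^{\epsilon'}$ is $\chi_{\epsilon-\epsilon'+1}$. Therefore, on $f$,
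\begin{equation}\label{Gchi}
 \Gamma_j[\chi]=\Gamma_j+\sum_{i\ne j}\bigl\{\chi_1(\theta_j\theta_i+\tilde\theta_j\tilde\theta_i)-\chi_0(\theta_j\tilde\theta_i+\tilde\theta_j\theta_i)\bigr\}.
\end{equation}
In particular $\Gamma_j=\Gamma_j[\chi]$ for a suitable $\chi$. We extend $\theta_j$ and $\tilde\theta_j$ to sums of residues over $\nu_j+2\eta\mathbb Z$ and $\nu_j+\eta+2\eta\mathbb Z$. A product of factors $\theta_j$, $\tilde\theta_j$, $\Gamma_j[\chi]$ will be called a cycle.

Let $\hat f$ arise from $f$ by replacing $\nu_1$ with $\nu_1+\eta$ in $\varphi$ and $z$ with $(\nu_1+\eta,z_1,\dots,z_{2m-1})$, keeping $\Delta(\nu)$. Let $\pi$ move the last tensor factor to the front.

\begin{lemma}\label{lem:cyc}
For every cycle $\gamma$ we have $\langle\gamma,\hat f\rangle=y^{-1}y^{\sigma_1^z}\pi\langle\gamma,f\rangle$.
\end{lemma}

\begin{proof}
The one-variable factors of $\hat f$ are $y^{-2}h_{\bar1}(t-2\eta)$ at the first position and $h_k(t)$ at the position following $k$. Moreover $[t_b-t+\eta]=-[(t-2\eta)-t_b+\eta]$, and these signs cancel that of the cyclic permutation. Hence $\hat f-y^{-1}y^{\sigma^z_1}\pi f$ is the antisymmetrization of $g|_{t_\ell\to t_\ell-2\eta}-g$. Here $g$ is proportional to the part of $f$ in which $t_\ell$ sits at $\bar1$, and it contains the factor $\prod_{b<\ell}[t_\ell-t_b+\eta]$.

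If $\theta_j$ or $\tilde\theta_j$ acts on the shifted variable, the result is zero. It remains to apply $\Gamma_j[\chi]$ to $g(t,t'-2\eta)-g(t,t')-(t\leftrightarrow t')$, where the other variables are suppressed and $g(t,t-\eta)=0$. Let $g_{pp'}$ be the double residues of $g$. The poles in $t'$ lie at $\nu_1$ and $\nu_i-\eta$, those in $t$ at points of the $P_i$ other than $\nu_1-\eta$. So the only odd multiple of $\eta$ that occurs as $p-p'$ is $\eta$, and there $g_{pp'}=0$. With $L=\nu_j+\eta\mathbb Z$, the equation for $\chi$ shows that the result is $e^{2\alpha\nu_j}$ times
\[
 \sum_{p\in L}\sum_{p'}g_{pp'}\,\phi(p-\eta-p')+\sum_{p'\in L}\sum_pg_{pp'}\,\phi(p'+\eta-p).
\]
By \eqref{pf} this equals $\sum_{p\in L}\res_{t=p}g(t,t-\eta)=0$.
\end{proof}

Below, $f'$ and $\cZ''$ refer to the chain with the one or two sites in question removed.

\begin{lemma}\label{lem:red}
(a) For a cycle $\gamma$,
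\[
 \langle\theta_m\gamma,f\rangle=(-1)^{m-1}\langle\gamma,f'\rangle\otimes1,\qquad
 \langle\tilde\theta_1\gamma,f\rangle=y^{\sigma^z}\otimes\langle\gamma,f'\rangle .
\]
In particular, $\theta_j\gamma$ and $\tilde\theta_j\gamma$ vanish on $f$ if $\gamma$ has a factor with label $j$.

(b) For $p\in P_j$, the function $\res_{t_1=p}\cZ$ becomes entire in all $t_b$ and $\nu_i$ after multiplication by $\prod_{b\ge2}\prod_i[t_b-\nu_i]_3$.

(c) At $\nu_1=\nu_2+\eta$ we have $\rr_1^-\rr_2^+\cZ=a(\nu_1)d(\nu_2)\,\cZ''$.
\end{lemma}

\begin{proof}
(a) The first formula is Lemma~\ref{lem:w}(b). The same lemma shows that the residue of $e^{\alpha\nu_1}\hat f$ at $t_1=\nu_1+\eta$ is $y^{-1}v\otimes f'$. The second formula now follows from Lemma~\ref{lem:cyc} and $y^{\sigma_1^z}\pi\,y^{\sigma_1^z}v=-v$. The last claim holds because $f'$ has no poles at the removed site.

(b) For $p=\nu_j$ put the site last and use Lemma~\ref{lem:w}(b). For $p=\nu_j\pm\eta$ put it first. Then $t_1$ must sit at $1$ or at $\bar1$, respectively, and the residue of its factor $h$ is $\pm y^{\mp1}e^{-\alpha\nu_1}/\prod_{i>1}[\nu_{1i}]$. The denominator cancels against $\Delta$.

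(c) Applying $\rr_1^-$ gives $-y$ and $e_-$ at $\bar1$, removes $\nu_1$ from $\Delta$, and multiplies every other $h_k(t)$ by $[t-\nu_1]$. The variable $t_2=\nu_2+\eta$ must then sit at $2$ or at $1$. At $\nu_1=\nu_2+\eta$ the weights are $\pm y^{-1}/\prod_{i>2}[\nu_{2i}]$, respectively. The terms with both positions occupied cancel, because $[t-\nu_1-\eta]h_1(t)=[t-\nu_2]h_2(t)$. So the first two factors carry $-v$, and the remaining variables acquire a further factor $[t-\nu_2]$.

By (Z3), $Z$ now yields $a(\nu_1)d(\nu_2)$ times the contraction with $v^*_{1\bar1}v^*_{2\bar2}$. The contraction selects $e_+,e_-,e_+$ at $1,2,\bar2$ and contributes a sign $-1$. What is left is $\cZ''$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\beta$ be as in (Z3), and let $\gamma$ be a cycle without a factor of label $1$. Then $F(\nu_1)=\langle\gamma,\cZ\rangle$ satisfies
\begin{equation}\label{key}
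 \tL(\beta)F(\beta-\eta)+y\La(\beta-\eta)F(\beta)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $X(\nu_1)=\langle\gamma,f\rangle$, and take $\hat f$ at $\nu_1=\beta-\eta$. Consider $m+1$ sites with parameters $(\beta,\beta-\eta,\nu_2,\dots,\nu_m)$. By (Z3), $Z$ depends only on the contraction of the last two tensor factors with $v^*$.

The operator $y^{\sigma^z}\otimes X(\beta-\eta)$ has matrix element $\tL(\beta)F(\beta-\eta)$. Its contraction is $y^{\sigma^z_1}\pi X(\beta-\eta)=y\langle\gamma,\hat f\rangle$.

Next take $X(\beta)\otimes1$, with $\beta-\eta$ on the new site, and move that site to the second position. The matrix element is $\La(\beta-\eta)F(\beta)$. As a vector, $X(\beta)\otimes1$ has $v$ inserted in the middle. We perform the move in two steps. First pass $v$ to the right through the factors $\bar m,\dots,\bar2$. By \eqref{pass} this gives the scalar $\prod_{i>1}[\beta-\eta-\nu_i]/[\beta-\nu_i]$, which turns $\Delta(\beta,\dots)$ into $\Delta(\beta-\eta,\dots)$. Then move the first factor of $v$ to the second position. The contraction commutes with this step, and $(1\otimes v^*)(v\otimes e)=-e$. By Lemma~\ref{lem:w}(a) the contracted vector is $-\langle\gamma,\hat f\rangle$. Comparing the two operators gives \eqref{key}.
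\end{proof}

\section{Derivation of the determinant formula}\label{app:B}

We prove Theorem~\ref{th:main} by induction on $m$, with $s$ fixed. Let $E$ be the difference of the two sides of \eqref{main}. If $I\cup K\ne\emptyset$, Lemma~\ref{lem:red}(a) and (Z2) remove a site. If $I=K=\emptyset$ and $k=0$, the operator is $\pm\Delta(\nu)(\sigma^+)^{\otimes s}$ and \eqref{main} is \eqref{slav}. So let $m=2k+s$ with $k\ge1$. Put $i=i_1$, $x=\nu_i$ and
\[
 E=a(x)E_a(x)+d(x)E_d(x).
\]

\emph{Step 1: freedom of choice.} Modify both sides as in ($*$) and expand the product of the modified $\Gamma_j$. By Lemma~\ref{lem:red}(a), terms in which a label occurs twice vanish. The others correspond to partial matchings of $J^-$ with $J^+$. Each is a product of values of the $\mathcal E$'s and a matrix element on the unmatched sites. If the matching is not empty, this matrix element is the complementary minor, by induction. These are the terms in the expansion of the modified determinant. The signs agree for the pair $(j_1,i_1)$, and hence in general by antisymmetry.

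Thus $E$ is not changed by the modification. This proves ($*$) once $E=0$ is known. By \eqref{Gchi} it also lets us compute $E$ with $\Gamma_j[\chi]$, for any convenient $\chi$.

\emph{Step 2: a functional equation.} With $\Gamma_j[\chi]$ the left hand side of \eqref{main} satisfies \eqref{key} in $x$. The entry $\cR(x,\nu_j)/\tQ(x)$ is increased by
\[
 \chi_1\bigl(\La(\nu_j)\La(x)+\tL(\nu_j)\tL(x)\bigr)-\chi_0\bigl(\La(\nu_j)\tL(x)+\tL(\nu_j)\La(x)\bigr).
\]
The shift $x\to x-\eta$ sends $(\chi_0,\chi_1)$ to $(y\chi_1,\,y\chi_0-y\psi(\nu_j-x))$. Hence this term cancels the right hand side of \eqref{inhom}. All entries of the first row, divided by $\tQ(x)$, then satisfy \eqref{key}, and so does $E$.

By (Z4), a row of spin $\frac12$ with generic $\beta$ can be included without restricting the data at the roots and at the other $\nu_j$. Inserting $d(\beta)=a(\beta-\eta)=0$ into \eqref{key} we obtain the identity
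\begin{equation}\label{H}
 H(x):=\frac{\tQ(x)}{Q(x-\eta)}\,E_a(x)=-\frac{\tQ(x-\eta)}{Q(x)}\,E_d(x-\eta).
\end{equation}

\emph{Step 3: poles.} The determinant is divisible by $\tQ(x)$, and $\cS(x,\mu_b)$ is entire by the Bethe equations. So $E$ can have poles only at $x=\nu_j$ and $x=\nu_j\pm\eta$, with $j\ne i$. We show that there are none at $\nu_j\pm\eta$.

Choose $\chi$ holomorphic near all relevant lattices other than $\eta\mathbb Z$. Near $\eta\mathbb Z$ fix it by $\chi=0$ around $\eta$ and
\begin{itemize}
\item around $0$ if $x\to\nu_j+\eta$, so that its poles are $2\eta,4\eta,\dots$;
\item around $2\eta$ if $x\to\nu_j-\eta$, so that its poles are $0,-2\eta,\dots$.
\end{itemize}
In each $\Gamma_{j'}[\chi]$ first take the residue at $p\in P_{j'}$. By Lemma~\ref{lem:red}(b) this produces no singularity in $x$. Where $\chi$ is holomorphic, a sum over colliding poles $p'$ is a contour integral, and hence holomorphic in $x$. If $j\in J^+$, this shows that the matrix element is regular, and so is the determinant.

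If $j\in J^-$, we may take $j=j_1$. Exactly one term meets a pole of $\chi$. It is $\chi_3\,\rr_j^+\rr_i^-$ for $x\to\nu_j+\eta$ and $\chi_{-1}\,\rr_j^-\rr_i^+$ for $x\to\nu_j-\eta$. Its two points have distance $\eta$ in the limit, so $p'$ does not collide with another pole of $\res_p\cZ$. The singular parts of the coefficients are those of $-y^{-1}\psi(\nu_j-x+\eta)$ and $y\psi(\nu_j-x-\eta)$. By Lemma~\ref{lem:red}(c), the singular part of the matrix element is the corresponding expression in \eqref{poles}, multiplied by the matrix element without the sites $i,j$. The determinant has the same singular part by induction, since $\chi_0$ and $\chi_1$ are holomorphic.

Now vary $a$ and $d$, keeping their values at the roots and at the other $\nu_j$. By (Z4), $E_a$ and $E_d$ are regular away from these points and have at most simple poles at the roots. The second expression in \eqref{H} shows that $H$ is regular at $\nu_j$ as well. Hence $H$ has at most simple poles at $\mu_b$ and $\mu_b+\eta$, and no others.

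\emph{Step 4: behaviour at infinity.} We return to \eqref{Gamma}. Under $x\to x+i\pi$, at fixed values of $a$ and $d$, the matrix $T_i$ is conjugated by $\sigma^z$, and $f$ goes to $(-1)^s\sigma_i^zf\sigma_i^z$. Each $\rr_i^\epsilon$ together with its coefficient $\psi$ is unchanged. The first row of the determinant, divided by $\tQ(x)$, has the same parity $(-1)^s$. Thus $H$ is a rational function of $e^{2x}$.

Let $\mathrm{Re}\,x\to\pm\infty$ and $\varrho=e^{|\mathrm{Re}\,x|}$. Consider a term of \eqref{X} with $r$ residues in $P_i$. In \eqref{f} the factor $\Delta$ is $O(\varrho^{m-1})$. Each of these $r$ variables contributes $O(\varrho^{1-m})$, each other variable $O(\varrho^{-1})$, and the products over pairs $O(\varrho^{r(\ell-r)})$. The coefficients in (Z4) are bounded, and $\tQ/Q=O(\varrho^{-s})$. So the contribution to $H$ is
\[
 O\bigl(\varrho^{\,r(2-s-r)-1}\bigr)
\]
times $r$ factors of the form $\psi(\mathrm{const}-x)$. For $r\neq1$ it tends to zero. For $r=1$ it is bounded, and tends to zero as $\mathrm{Re}\,x\to+\infty$ because $\psi$ does.

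The entries of the first row contribute to $H$ multiples of $\re(\mu_b-x)$, $\re(\nu_j-x)$ and $\psi(\nu_j-x)\tQ(x-\eta)/Q(x-\eta)$. Hence $H$ is bounded at both ends and vanishes at $+\infty$.

\emph{Step 5: conclusion.} By \eqref{H},
\[
 \tQ(x)E=a(x)Q(x-\eta)H(x)-d(x)Q(x+\eta)H(x+\eta).
\]
Regularity at $\mu_b$ and the Bethe equation show that the residues of $H$ at $\mu_b$ and $\mu_b+\eta$ are opposite. By Liouville's theorem $H=\sum_bc_b\,\re(\mu_b-x)$. Regularity at the $\lambda_a$ then gives
\[
 E=\sum_{b=1}^Mc_b\,\frac{\cS(x,\mu_b)}{\tQ(x)},\qquad
 \sum_{b=1}^Mc_b\,\cS(\lambda_a,\mu_b)=0\quad(a=1,\dots,\tilde M).
\]
The matrix $\cS(\lambda_a,\mu_b)$ has generically rank $\tilde M$: for $\lambda_a\to\mu_a$ and generic $y$, exactly its diagonal entries diverge. Therefore $E$, as a function of $(x,a(x),d(x))$, lies in a space of dimension $s$ that does not depend on the other sites. But $E$ is antisymmetric in the $k+s>s$ sites of $J^+$. Hence $E=0$. \qed

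\section{Linear independence and the homogeneous limit}\label{app:C}

\emph{Proof of Theorem~\ref{th:basis}.} Call the determinant $\mathcal G$. By \eqref{Gchi} and Lemma~\ref{lem:red}(a) it is unchanged if $\Gamma_j$ is replaced by $\Gamma_j[\chi]$. Under $\nu_1\to\nu_1+\eta$ the factors $\theta_1,\tilde\theta_1,\Gamma_1[\chi]$ become $-y\tilde\theta_1,-y\theta_1,y^2\Gamma_1[\chi]$, and the other factors of a cycle do not change. The shifted $f$ is obtained from $\hat f$ by correcting $\Delta$ and moving the second tensor factor to the end with the matrices $\check R(\nu_{1j})$ and $\check R(\nu_{1j}+\eta)$. On our weight space $\det\check R(u)=([\eta-u]/[\eta+u])^{n_1}$. By Lemma~\ref{lem:cyc},
\[
 \frac{\mathcal G|_{\nu_1\to\nu_1+\eta}}{\mathcal G}=\mathrm{const}\prod_{j>1}
 \Bigl(\frac{[\nu_{1j}+\eta]}{[\nu_{1j}]}\Bigr)^{n_0}
 \Bigl(\frac{[\nu_{1j}-\eta][\nu_{1j}]}{[\nu_{1j}+\eta][\nu_{1j}+2\eta]}\Bigr)^{n_1}.
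\]
The product in \eqref{det} satisfies the same equation, and by \eqref{exch} $\mathcal G$ is symmetric up to sign. The quotient is rational and is multiplied by constants under each $\xi_j\to q\xi_j$. For generic $q$ it is therefore a monomial in the $\xi_j$ times a function of $q$ and $y$.

To find this function take $\chi(u)=\sum_{n\ge0}\phi(u+2n\eta)$ as a formal series in $y^{-1}$. By \eqref{pf},
\[
 \Gamma_j[\chi]\,g=e^{2\alpha\nu_j}\sum_{p\in P_j}\sum_{n\ge0}\bigl(\res_{t=p}g\bigr)(t'=p+(2n+1)\eta).
\]
So, order by order in $y^{-1}$, a basis operator involves $\ell_j$ variables at finite distance from $\nu_j$, where $\ell_j=0,1,2$ for $j$ in $J^+$, $I\cup K$, $J^-$, respectively.

Let $\mathrm{Re}(\nu_j-\nu_{j+1})\to+\infty$ for all $j$. In the dominant terms of \eqref{f} the variables near $\nu_j$ sit at $j$ or $\bar j$, since the denominators of $h_l$ and $h_{\bar l}$ contain $\nu_l$ twice and every other $\nu$ once. The factors that connect different sites become exponentials. Up to a scalar and a diagonal matrix of powers of $q$, both depending only on $(\ell_1,\dots,\ell_m)$, the limit is a tensor product of one-site expressions. In these $y$ is replaced by
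\[
 y_j=yq^{-N_j},\qquad N_j=\sum_{i<j}(1-\ell_i)-\sum_{i>j}(1-\ell_i).
\]
For $\ell_j=1$ the two one-site vectors are $v$ and $(y_j^{\sigma^z}\otimes1)v$, with determinant $\pm(y_j-y_j^{-1})$. For $\ell_j=2$ the coefficient of $e_-\otimes e_-$ is
\[
 \sum_{n\ge0}\Bigl(\frac{y_j^{-2n-3}[\eta]}{[(2n+3)\eta]}-\frac{y_j^{1-2n}[\eta]}{[(2n-1)\eta]}\Bigr)=y_j-y_j^{-1}.
\]
The limiting matrix is block diagonal with respect to $(\ell_1,\dots,\ell_m)$, and $|N_j|<m$. This gives $c(q,y)$. For $s=0$, every even $N_j$ in this range occurs with $\ell_j=1$ and every odd one with $\ell_j=2$. Being an identity of rational functions, \eqref{det} holds for all $q^2\ne1$. \qed

\medskip
\emph{Proof of Theorem~\ref{th:exp}(iii).} We regard $\eta$ and $\alpha$ as further variables. By Theorem~\ref{th:basis} the two sums can have poles only on the divisors $\nu_i=\nu_j$. It suffices to exclude a pole at a generic point of such a divisor, and by \eqref{exch} we may take $\nu_1=\nu_2$.

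We first show that the $Y$'s are holomorphic there. Take for $T$ a chain of $m$ rows of spin $\frac12$. If its inhomogeneities equal the $\nu_j$, the map $X\mapsto\tr\{T_1\cdots T_mX\}$ is injective, by the solution of the quantum inverse problem \cite{KMT99}. Hence it is injective for generic inhomogeneities and twist, at a generic point of the divisor. For such a chain the Bethe vectors with distinct, admissible roots form a basis \cite{TV}. The roots move with the twist, so for generic $\alpha$ the two sets are disjoint. Thus the functionals $Z$ separate the operators of spin zero. By ($*$), \eqref{poles}, \eqref{Psi} and \eqref{om}, each $Z(Y)$ is holomorphic at $\nu_1=\nu_2$. Therefore so is $Y$.

Let $\tau$ interchange the labels $1$ and $2$. It acts on the basis as a signed permutation. Since $\check R(0)=1$, \eqref{exch} gives $\tau Y=Y$ at $\nu_1=\nu_2$, so all $\tau$-odd combinations vanish there. To count them, give a site the weight $z^{\ell_j}$ and recall the antisymmetry in $J^\pm$. The sites $1,2$ contribute $1+2z+2z^2+2z^3+z^4$, and each other site contributes $(1+z)^2$. The number of odd combinations is thus the coefficient of $z^m$ in $(1+z^2)(1+z)^{2m-2}$, which is $n_0-2n_1$.

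This is the order of the zero of \eqref{det}. Consequently the even combinations, together with the odd ones divided by $[\nu_{12}]$, form a holomorphic frame. Each of the two sums maps every $Y$ to a holomorphic vector, and the images of $Y$ and $\tau Y$ agree at $\nu_1=\nu_2$. It therefore maps the frame to holomorphic vectors. \qed

\end{document}
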